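# A Uniform Improvement of Hommel's Procedure Under Positive Dependence

Claude

*Autonomous unpublished manuscript*

## Abstract

Hommel's procedure is the most powerful of the standard methods that control the familywise error rate (FWER) for positively dependent $p$-values. Several refinements have been proposed since its introduction in 1988. However, their guarantees require independence, and their use with correlated endpoints has rested on simulation. In this paper, we show that Hommel's procedure can be uniformly improved with no additional assumption. Our procedure has the same form as Hommel's, with larger critical constants, and it controls the FWER under positive regression dependence for every number of hypotheses and every level. It also makes every rejection made by the recommended hybrid procedure of Gou, Tamhane, Xi and Rom, which settles the validity of that procedure under positive dependence. The proof expresses the rejection indicator of an exact intersection test as an average over monotone thresholds. We further show that no monotone improvement of our procedure is possible, apart from a null set, when at most one $p$-value lies between $\alpha/2$ and $\alpha$, and that Rom's procedure can fail under positive dependence.

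## 1 Introduction

A confirmatory trial often tests several hypotheses, and the probability of any false rejection must be held below a level $\alpha$. Because the test statistics come from the same patients, they are usually positively correlated, with correlations that are not known. The procedures of Hochberg (1988) and Hommel (1988) are well suited to this situation. Both improve on the procedure of Holm (1979), and both rest on the inequality of Simes (1986). That inequality was extended to totally positive distributions by Sarkar and Chang (1997) and Sarkar (1998), and to positive regression dependence on a subset (PRDS) by Benjamini and Yekutieli (2001). Of the two procedures, Hommel's is uniformly more powerful (Hommel, 1989).

Much is known about how to do better when the $p$-values are independent. For example, Rom (1990) enlarges Hochberg's constants until the error rate is exactly $\alpha$. Romano, Shaikh and Wolf (2011) study the power lost by closed tests that, like Hommel's, can reject an intersection without rejecting any of its members. Rosset et al. (2022) and Dubey and Huo (2026) construct procedures with optimal power in a specified model.

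However, these constructions do not supply a guarantee over the class of PRDS distributions. The closest work is that of Gou, Tamhane, Xi and Rom (2014), who propose a simple hybrid of the Hochberg and Hommel procedures. They prove that it controls the FWER under independence and support its use under dependence by simulation. To our knowledge, two questions have remained open: whether the hybrid procedure is valid under PRDS, and whether any procedure that is valid under PRDS uniformly improves on Hommel's.

In this paper, we answer both questions affirmatively with a single procedure that dominates the Hommel and hybrid procedures. We first construct a new test of an intersection hypothesis that has size exactly $\alpha$ under independence. We then write its rejection indicator as an average of terms whose expectations are controlled by positive dependence. Finally, we examine how much room for improvement remains and illustrate the procedure with examples.

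## 2 Setting, Notation, and Existing Procedures

### 2.1 Setting and Notation

Let $p_1,\ldots,p_n$ be $p$-values for hypotheses $H_1,\ldots,H_n$, and fix $\alpha\in(0,1)$. Write $[n]=\{1,\ldots,n\}$ and let
$$p_{[1]}\ge p_{[2]}\ge\cdots\ge p_{[n]}$$
denote the $p$-values in *decreasing* order. Let $\mathcal N\subseteq[n]$ index the true hypotheses, and let $p_A=(p_j)_{j\in A}$ for $A\subseteq[n]$. The FWER is the probability of rejecting some $H_j$ with $j\in\mathcal N$.

Vectors are ordered coordinatewise, and a procedure is *monotone* if lowering $p$-values never removes a rejection. We assume that the true-null $p$-values are valid and satisfy a weak form of PRDS. These assumptions are stated as (C1) and (C2) in Section 4. Nothing is assumed about the remaining $p$-values.

### 2.2 Existing Procedures

Hommel's procedure computes
$$h=\max\Big\{k\in[n]:\ p_{[i]}>\frac{k-i+1}{k}\,\alpha\ \text{ for all } i\in[k]\Big\} \tag{1}$$
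and rejects $H_j$ when $p_j\le\alpha/h$. Throughout, the maximum of an empty set is $0$ and $\alpha/0=\infty$.

The hybrid procedure, in the version recommended by Gou et al. (2014), uses the constants $c_i=(i+1)/(2i)$. It computes
$$G=\min\{i<n:\ p_{[i]}\le c_i\alpha\}, \tag{2}$$
with $G=n$ if there is no such $i$, and rejects $H_j$ when $p_j\le\alpha/G$.

The usual proof of the Simes inequality uses the following fact (Benjamini and Yekutieli, 2001; Blanchard and Roquain, 2008), whose short proof we recall in Appendix A. If $T$ is a nonincreasing Borel function of $p_{\mathcal N}$ taking finitely many positive values, then under (C1) and (C2),
$$E\big\{1(p_j\le T)/T\big\}\le1,\qquad j\in\mathcal N. \tag{3}$$
That proof applies (3) with one threshold common to all hypotheses. In the next section, we give each hypothesis its own family of thresholds and average over the family. Averaging ratios of this kind over auxiliary randomness is familiar from work on e-values (e.g., Ren and Barber, 2024). Here the averaging occurs only in the proof.

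## 3 The Improved Procedure

### 3.1 Critical constants and main result

Set $\lambda_{1,k}=1$ and $\lambda_{k,k}=1/k$. For $1<i<k$, put $m=k-i+1$, let $\omega_{i,k}$ be the solution $\omega\in(0,1)$ of
$$\frac1m\sum_{l=0}^{m-1}(1-\omega)^l=\frac ik, \tag{4}$$
and set $\lambda_{i,k}=1/(i\,\omega_{i,k})$. The solution exists and is unique: the left side of (4) decreases strictly from $1$ to $1/m$, and $im-k=(i-1)(m-1)>0$. Summing the geometric series shows that $\omega=\omega_{i,k}$ and $\lambda=\lambda_{i,k}$ satisfy
$$1-(1-\omega)^m=\frac{m}{k\lambda}. \tag{5}$$
The constants do not depend on $\alpha$ or $n$. We propose to compute
$$K=\max\big\{k\in[n]:\ p_{[i]}>\lambda_{i,k}\,\alpha\ \text{ for all } i\in[k]\big\}\quad\text{and reject $H_j$ when } p_j\le\alpha/K. \tag{6}$$

**Theorem 1.** *Let $n\ge1$ and $\alpha\in(0,1)$.*

*(a) Under (C1) and (C2), and in particular under PRDS, procedure (6) has FWER at most $\alpha$.*

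*(b) For every vector of $p$-values, (6) rejects each hypothesis rejected by Hommel's procedure or by the hybrid procedure. Consequently, the hybrid procedure controls the FWER under PRDS.*

*(c) On a nonempty open set of $p$-values, (6) rejects more than Hommel's procedure if $n\ge3$, and more than the Hommel and hybrid procedures combined if $n\ge4$.*

The rest of this section proves the theorem.

### 3.2 Properties of the constants

For an integer $m\ge2$ and $\omega\in(0,1)$, put $\kappa=\omega/(1-\omega)$. Let $V$ have density proportional to $(1+\kappa v)^{m-1}$ on $[0,1]$, and define
$$u_s=u_s(m,\omega)=E\left\{\Big(\frac{1-V}{1+\kappa V}\Big)^{s}\right\},\qquad s=0,1,\ldots.$$
These numbers will be the weights in our average over thresholds.

**Lemma 1.** *We have $u_0=1$ and $u_s\in[0,1]$, and $u_s(m,\omega)$ is nonincreasing in each of $s$, $m$ and $\omega$. Moreover, for $1\le s\le m$,*
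$$s\Big(\frac{u_{s-1}}{\omega}+1-u_{s-1}\Big)+(m-s)(1-u_s)=\frac{m}{1-(1-\omega)^m}. \tag{7}$$

*Proof.* The ratio $(1-v)/(1+\kappa v)$ lies in $[0,1]$ and is nonincreasing in $v$ and $\kappa$. Increasing $m$ or $\kappa$ multiplies the density of $V$ by an increasing function of $v$, so it makes $V$ stochastically larger. This proves the first statement.

Let $J_s=\int_0^1(1-v)^s(1+\kappa v)^{m-1-s}\,dv$, so that $u_s=J_s/J_0$. Integrating the derivative of $(1-v)^s(1+\kappa v)^{m-s}$ over $[0,1]$ gives
$$sJ_{s-1}-(m-s)\kappa J_s=1,\qquad 1\le s\le m.$$
Since $1/\omega-1=1/\kappa$, the left side of (7) equals
$$m+\frac{s\,u_{s-1}}{\kappa}-(m-s)u_s=m+\frac1{\kappa J_0}.$$
Substituting $\kappa J_0=\{(1-\omega)^{-m}-1\}/m$ gives (7). ∎

**Lemma 2.**

*(a) For $1<i<k$, we have $\lambda_{i,k}=1-u_1(k-i+1,\omega_{i,k})$ and*
$$\max\{1/i,\ (k-i+1)/k\}<\lambda_{i,k}\le1.$$

*(b) For fixed $k$, $\omega_{i,k}$ is nonincreasing over $1<i<k$, and $\lambda_{i,k}$ is nonincreasing over $i\in[k]$.*

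*(c) For fixed $i$, $\lambda_{i,k}$ is nondecreasing over $k\ge i$, and $\lambda_{i,i+1}=c_i$.*

*Proof.* (a) Take $s=1$ in (7). By (5) and $1/\omega=i\lambda$, the result is
$$i\lambda+(m-1)(1-u_1)=k\lambda.$$
Since $k-i=m-1$, we obtain $\lambda=1-u_1\le1$. The lower bounds follow from $\omega<1$ and from (5), whose left side is less than $1$.

(b) Equation (4) can be written as
$$\frac{1}{m(m-1)}\sum_{l=1}^{m-1}\{1-(1-\omega)^l\}=\frac1k.$$
The left side is half the average of the numbers $\{1-(1-\omega)^l\}/l$, $1\le l<m$, with weights proportional to $l$. These numbers decrease in $l$. The left side is therefore nonincreasing in $m$, and it is strictly increasing in $\omega$. Thus the root is nondecreasing in $m=k-i+1$.

Part (a) and Lemma 1 now show that $\lambda_{i,k}$ is nonincreasing over $1<i<k$. The bounds in (a) extend this to $i=1$ and $i=k$.

(c) The case $i=1$ is immediate, so let $i\ge2$. Solving (4) with $m=2$ gives $\omega_{i,i+1}=2/(i+1)$, and hence $\lambda_{i,i+1}=c_i\ge\lambda_{i,i}$. Suppose that $i<k<k'$ and $\lambda_{i,k'}<\lambda_{i,k}$. Then $\omega_{i,k'}>\omega_{i,k}$, so part (a) and Lemma 1 give $\lambda_{i,k'}\ge\lambda_{i,k}$, a contradiction. ∎

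### 3.3 An exact test of an intersection hypothesis

In this subsection $p=(p_1,\ldots,p_k)$ consists of true-null $p$-values, and $p_{[i]}$ denotes the $i$th largest of these. Define
$$I=I(p)=\min\{i\in[k]:\ p_{[i]}\le\lambda_{i,k}\alpha\},$$
with $I=k$ if there is no such $i$. We reject the intersection hypothesis on the event
$$R=\{p_{[k]}\le\alpha/I\}. \tag{8}$$

**Proposition 1.** *Under (C1) and (C2), $P(R)\le\alpha$. Equality holds if the $p$-values are independent and uniform.*

*Proof.* The case $k=1$ is trivial, so let $k\ge2$.

*The thresholds.* Put $v_s(i)=u_s(k-i+1,\omega_{i,k})$ for $1<i<k$, and put $v_s(1)=0$ and $v_s(k)=1$. By Lemmas 1 and 2(b), $v_s(i)$ is nonincreasing in $s$ and nondecreasing in $i$. Let
$$S_j=\#\{l\ne j:\ p_l\le\alpha/I\},$$
and for $z\in(0,1)$ define
$$T_j(p,z)=\begin{cases}\alpha/I,& z\le v_{S_j}(I),\\[2pt] \lambda_{I,k}\,\alpha,& z>v_{S_j}(I).\end{cases}$$
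By Lemma 2(a), the second value is at least as large as the first.

For fixed $z$, this threshold is nonincreasing in $p$. Indeed, lowering $p$ cannot increase $I$. It therefore cannot decrease $\alpha/I$, $\lambda_{I,k}\alpha$ or $S_j$, and it cannot increase $v_{S_j}(I)$. Thus neither of the two values decreases, and the threshold can switch only from the first value to the second.

*The identity.* We claim that, for every $p$,
$$\frac{\alpha}{k}\sum_{j=1}^k\int_0^1\frac{1\{p_j\le T_j(p,z)\}}{T_j(p,z)}\,dz=1_R(p). \tag{9}$$

If $I=1$, then every $p_j\le\alpha$ and every $T_j=\alpha$, so both sides equal $1$.

If $I=k$, then every $T_j=\alpha/k$. Since $p_{[k-1]}>\lambda_{k-1,k}\alpha\ge\alpha/k$, at most one $p$-value is at or below $\alpha/k$, and (9) follows.

Now let $1<I<k$, and write $m=k-I+1$, $\omega=\omega_{I,k}$ and $\lambda=\lambda_{I,k}$, so that $\alpha/I=\omega\lambda\alpha$. Exactly $m$ of the $p$-values are at most $\lambda\alpha$, because
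$$p_{[I]}\le\lambda\alpha\le\lambda_{I-1,k}\alpha<p_{[I-1]}.$$
The others contribute nothing to (9). Let $s$ be the number of $p$-values that are at most $\alpha/I$. If $s=0$, then $v_{S_j}(I)=1$ and $T_j=\alpha/I$ for all $j$, so both sides of (9) vanish. If $s\ge1$, there are two kinds of contribution.

- Each of the $s$ values in $[0,\alpha/I]$ has $S_j=s-1$, and its integral is $(u_{s-1}/\omega+1-u_{s-1})/(\lambda\alpha)$.
- Each of the $m-s$ values in $(\alpha/I,\lambda\alpha]$ has $S_j=s$, and its integral is $(1-u_s)/(\lambda\alpha)$.

By (7) and (5), the sum of the integrals is
$$\frac{m}{\lambda\alpha\{1-(1-\omega)^m\}}=\frac k\alpha.$$
This proves (9). Taking expectations and applying (3) for each $j$ and $z$ gives $P(R)\le\alpha$.

*Independence.* Let $I^0$ and $T_j^0$ be the values of $I$ and $T_j$ after $p_j$ is replaced by $0$. Monotonicity gives $I^0\le I$ and $T_j\le T_j^0$. If $p_j\le T_j^0$, then $p_j\le\lambda_{I^0,k}\alpha$, so restoring $p_j$ does not change the number of values at or below $\lambda_{I^0,k}\alpha$. It follows that $I=I^0$ and $T_j=T_j^0$. Hence, in all cases,
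$$1(p_j\le T_j)/T_j=1(p_j\le T_j^0)/T_j^0.$$
When $p_j$ is uniform and independent of the other $p$-values, the right side has expectation $1$. Then (9) gives $P(R)=\alpha$. ∎

### 3.4 Familywise error and dominance

We now prove Theorem 1. Part (a) is a closed testing argument (Marcus, Peritz and Gabriel, 1976). Suppose that (6) rejects a true hypothesis, so that $\min_{j\in\mathcal N}p_j\le\alpha/K$. Let $k=|\mathcal N|$ and $I=I(p_{\mathcal N})$. By Proposition 1, it suffices to show that $p_{\mathcal N}\in R$. This certainly holds if $I\le K$, and in particular if $k\le K$.

Suppose that $k>K$. The size $K+1$ fails the condition in (6), so there is an $i\le K+1$ with
$$p_{[i]}\le\lambda_{i,K+1}\alpha\le\lambda_{i,k}\alpha,$$
where the second inequality is Lemma 2(c). The $i$th largest true-null $p$-value is at most $p_{[i]}$, so $I\le i$. If $i\le K$, we are done. If $i=K+1$, then
$$\min_{j\in\mathcal N}p_j\le p_{[K+1]}\le\frac{\alpha}{K+1}\le\frac\alpha I,$$
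and again $p_{\mathcal N}\in R$. This proves (a).

For (b), Lemma 2(a) shows that the constants in (6) are at least those in (1), so $K\le h$. If $G<n$, Lemma 2(c) gives $p_{[G]}\le c_G\alpha\le\lambda_{G,k}\alpha$ for every $k>G$, so $K\le G$. This also holds trivially if $G=n$. Therefore $\alpha/K\ge\max(\alpha/h,\alpha/G)$.

For (c) with $n=3$, take one $p$-value above $\alpha$ and the others equal to $0.7\alpha$ and $0.45\alpha$. Then $h=3$ and $K=2$, so (6) rejects the last hypothesis and Hommel's procedure does not.

For $n\ge4$, take one $p$-value above $\alpha$, three equal to $0.78\alpha$, $0.76\alpha$ and $0.32\alpha$, and the rest below $\alpha/n$. Solving (4) gives $\lambda_{2,4}=(3+\sqrt3)/6>0.78$, so $K=3$, whereas $h=G=4$. Only (6) rejects the hypothesis with $p$-value $0.32\alpha$. All comparisons in these examples are strict, so the conclusions hold on open sets. ∎

## 4 Assumptions and Limits to Further Improvement

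We assume the following for each $j\in\mathcal N$:

(C1) $P(p_j\le t)\le t$ for all $t\in[0,1]$;

(C2) for every decreasing Borel set $D$, the probability $P(p_{\mathcal N}\in D\mid p_j\le t)$ is nonincreasing in $t$ wherever it is defined.

Assumption (C1) says that the $p$-values are valid. Assumption (C2) follows from PRDS, which imposes the same monotonicity with conditioning on $p_j=t$. It holds under independence, for one-sided tests based on jointly normal statistics with nonnegative correlations, and whenever $p_{\mathcal N}$ is multivariate totally positive of order two (MTP$_2$). The last condition means that $p_{\mathcal N}$ has a density satisfying $f(x\wedge y)f(x\vee y)\ge f(x)f(y)$ (Karlin and Rinott, 1980; Benjamini and Yekutieli, 2001).

Validity under independence does not by itself imply validity under these assumptions. To see this, fix $\varepsilon\in(0,\alpha)$, put $w=(\alpha-\varepsilon)/(1-\varepsilon)$, and define a law $P_\varepsilon$ for $k$ $p$-values as follows. With probability $w$, they are independent and uniform on $[0,\alpha]$. Otherwise they are independent, each being uniform on $[0,\alpha]$ with probability $\varepsilon$ and uniform on $(\alpha,1]$ with probability $1-\varepsilon$.

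The marginals are uniform because $w+(1-w)\varepsilon=\alpha$. The log density depends only on the number $M(p)$ of coordinates that are at most $\alpha$. It is linear in $M$ except for an upward jump at $M=k$, and is therefore convex in $M$. Since
$$M(x\wedge y)+M(x\vee y)=M(x)+M(y),\qquad M(x\wedge y)\ge\max\{M(x),M(y)\},$$
the law $P_\varepsilon$ is MTP$_2$.

Let $F$ be a rejection region containing $[0,\alpha]^k$, and let $\pi_m$ be the fraction of the volume of $\{M=m\}$ that lies in $F$. Then
$$P_\varepsilon(F)-\alpha=(1-w)\sum_{m=0}^k\binom km\varepsilon^m(1-\varepsilon)^{k-m}\Big(\pi_m-\frac mk\Big). \tag{10}$$

**Proposition 2.** *For every $n\ge3$ and $\alpha\in(0,1)$, Rom's procedure can have FWER $\alpha+\alpha^2(1-\alpha)/16$ with uniform, exchangeable, MTP$_2$ true-null $p$-values.*

*Proof.* Take three true hypotheses with law $P_\varepsilon$, and set the other $p$-values to $0$. Rom's procedure makes an error exactly when $p_{[1]}\le\alpha$, $p_{[2]}\le\alpha/2$ or $p_{[3]}\le r\alpha$, where $r=1/3+\alpha/12$. Thus $\pi_0=0$, $\pi_1=r$, $\pi_3=1$ and
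$$\pi_2=2r-r^2+(1/2-r)^2=r+1/4.$$
The right side of (10) equals $(1-\alpha)\varepsilon(\alpha-\varepsilon)/4$. Take $\varepsilon=\alpha/2$. ∎

The next result, proved in Appendices B and C, limits what can be gained beyond procedure (6).

**Theorem 2.**

*(a) If all $n$ hypotheses are true and the $p$-values are independent and uniform, then the FWER of (6) lies between*
$$\alpha-\frac{\alpha^3}{12(1-\alpha)^2}\qquad\text{and}\qquad\alpha.$$

*(b) Suppose that a measurable monotone procedure makes every rejection made by (6), and has FWER at most $\alpha$ whenever the true-null $p$-values are uniform and MTP$_2$. Then it agrees with (6) at Lebesgue almost every $p$ having at most one coordinate in $(\alpha/2,\alpha]$. If $n\le3$, it agrees with (6) almost everywhere.*

At $\alpha=0.05$, the lower bound in (a) exceeds $0.04998$ for every $n$.

## 5 Illustration

Table 1 compares our constants with Hommel's. The two arrays agree at $i=1$ and $i=k$, and ours is strictly larger everywhere else.

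**Table 1.** The constants $\lambda_{i,k}$, with Hommel's constants in parentheses.

| $k$ | $i=2$ | $i=3$ | $i=4$ | $i=5$ |
|---|---|---|---|---|
| 3 | .750 (.667) | | | |
| 4 | .789 (.750) | .667 (.500) | | |
| 5 | .819 (.800) | .701 (.600) | .625 (.400) | |
| 6 | .843 (.833) | .730 (.667) | .655 (.500) | .600 (.333) |

Consider a hypothetical trial with four endpoints, $\alpha=0.05$, and $p$-values $0.016$, $0.038$, $0.039$ and $0.50$. The Holm, Hochberg, Hommel and hybrid procedures reject nothing. Procedure (6) has $K=3$ and rejects the first hypothesis, since $0.016\le0.05/3$.

The rejection threshold can be almost twice Hommel's. Suppose that $a\ge1$ of the $p$-values exceed $\alpha$, that $a+1$ equal $c_{a+1}\alpha$, and that any number of others lie in the interval $(\alpha/(2a+1),\ \alpha/(a+1)]$. Then $h=2a+1$ and $K=a+1$. Hommel's procedure rejects nothing, while (6) rejects every hypothesis in the last group.

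## 6 Discussion

Procedure (6) can replace Hommel's procedure wherever the latter is justified by positive regression dependence, and no individual rejection is lost by doing so. It requires no estimate of the correlations and no randomization. By Lemma 2(c), once a size $k$ fails the condition in (6), so does every larger size. Thus $K$ can be found by bisection after sorting the $p$-values.

There are limits to what we have shown. For $n\ge4$, we do not claim that (6) is admissible, since Theorem 2 leaves room for further gains when several $p$-values lie just below $\alpha$. The improvement concerns individual hypotheses: the intersection test (8) and the Simes test have the same size under independence, so (8) is not a uniform improvement of the Simes test itself. Finally, two-sided normal tests with arbitrary correlations need not satisfy (C2), and for them even the Simes inequality remains open (Zhang, 2026).

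## Appendix A: Proof of (3)

Let $t_1<\cdots<t_L$ be the values of $T$. The sets $D_l=\{T\ge t_l\}$ are decreasing, and we put $D_{L+1}=\emptyset$. Omit the initial indices $l$, if any, for which $P(p_j\le t_l)=0$. By (C1),
$$E\frac{1(p_j\le T)}{T}\le\sum_lP(T=t_l\mid p_j\le t_l)=\sum_l\big\{P(D_l\mid p_j\le t_l)-P(D_{l+1}\mid p_j\le t_l)\big\}.$$
By (C2), $P(D_{l+1}\mid p_j\le t_l)\ge P(D_{l+1}\mid p_j\le t_{l+1})$ for $l<L$. After this substitution the sum telescopes and is at most $1$. ∎

## Appendix B: Proof of Theorem 2(a)

By Theorem 1, it suffices to prove the lower bound for the hybrid procedure. Put $b_i=c_i$ for $i<n$ and $b_n=1/n$, and let
$$N=\#\{j:p_j\le b_G\alpha\},\qquad S=\#\{j:p_j\le\alpha/G\}.$$
As in the last step of Proposition 1, the ratio $1(p_j\le b_G\alpha)/b_G$ is unchanged if $G$ is computed with $p_j$ replaced by $0$. Hence $E(N/b_G)=n\alpha$.

Given $G=i<n$, exactly $m=n-i+1$ values are at most $c_i\alpha$, and they are independent and uniform on $[0,c_i\alpha]$. Thus $S$ is binomial with parameters $m$ and $1-x$, where $x=(i-1)/(i+1)$, and
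$$E\{(S-2)_+\mid G=i\}=m(1-x)(1+x^{m-1})-2(1-x^m).$$
Using $(i-1)(1-x)/2=x$, we obtain
$$E\Big\{n\,1(S\ge1)+\frac{G-1}{2}(S-2)_+\ \Big|\ G=i\Big\}=m(1+x)=\frac m{c_i}.$$
When $G=n$, we have $S=N\le1$, so the expression in braces equals $N/b_G$. Taking expectations gives
$$\alpha-P(S\ge1)=\frac1{2n}E\{(G-1)(S-2)_+\}. \tag{11}$$
This is zero for $n\le2$.

For $n\ge3$, let $G^0$ be the value of $G$ after $p_1,p_2,p_3$ are replaced by $0$. These three values are all at most $\alpha/G$ if and only if they are all at most $\alpha/G^0$, and in that case $G=G^0$. Since $(S-2)_+\le\binom S3$, the right side of (11) is at most
$$\frac{(n-1)(n-2)\alpha^3}{12}\,E\frac{G^0-1}{(G^0)^3}.$$
Let $B$ count the values among $p_4,\ldots,p_n$ that exceed $\alpha$. Then $G^0\ge B+1$, and $B$ is binomial with parameters $n-3$ and $1-\alpha$. Because $(i-1)/i^3\le1/\{i(i+1)\}$,
$$E\frac{G^0-1}{(G^0)^3}\le E\frac1{(B+1)(B+2)}\le\frac1{(n-1)(n-2)(1-\alpha)^2}.$$
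The last step uses $\binom{n-3}{b}/\{(b+1)(b+2)\}=\binom{n-1}{b+2}/\{(n-1)(n-2)\}$. ∎

## Appendix C: Proof of Theorem 2(b)

We first compute $\pi_m$ for $m\le2$ when the hybrid procedure is applied to $k$ $p$-values. With no value at or below $\alpha$, it rejects nothing. With one such value, it rejects exactly when that value is at most $\alpha/k$. With two such values and $k\ge3$, it rejects exactly when the smaller is at most $\alpha/k$, or when the smaller is at most $\alpha/(k-1)$ and the larger is at most $c_{k-1}\alpha$. Hence
$$\pi_2=\frac2k-\frac1{k^2}+\Big(c_{k-1}-\frac1k\Big)^2-\Big(c_{k-1}-\frac1{k-1}\Big)^2=\frac2k.$$
Also $\pi_k=1$. Thus $\pi_m=m/k$ for all $m\le\min(2,k)$.

Let $\mathcal D$ be the procedure in the theorem. For a nonempty set $A\subseteq[n]$ of size $k$, let $F_A$ be the set of $p_A$ at which $\mathcal D$ rejects a member of $A$ when all other $p$-values are $0$. Appending zeros does not change $K$. By Theorem 1(b), $F_A$ therefore contains the rejection region of the hybrid procedure applied to $p_A$, and so has $\pi_m\ge m/k$ for $m\le\min(2,k)$.

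If one of these inequalities were strict, (10) would be positive for small $\varepsilon$, since the terms with $m\ge3$ are $O(\varepsilon^3)$. This would contradict FWER control with $\mathcal N=A$. Consequently, the set
$$Z_A=\{p_A\in F_A:\ M(p_A)\le2\text{ and the hybrid procedure rejects nothing at }p_A\}$$
has measure zero. For almost every $p$, we therefore have $p_A\notin Z_A$ for all $A$.

Take such a $p$, and assume that it has at most one coordinate in $(\alpha/2,\alpha]$ or that $n\le3$. Suppose that $\mathcal D$ rejects $H_j$ and (6) does not. By monotonicity, $p_A\in F_A$ for every $A$ containing $j$. Let $L=\{l:p_l>\alpha\}$ and $a=|L|$. We have $a\ge1$, since otherwise $K=0$ and (6) rejects everything.

If $p_j>\alpha/(a+1)$, then $A=L\cup\{j\}$ satisfies $p_A\in Z_A$, a contradiction.

Otherwise $p_j\le\alpha/(a+1)\le\alpha/2$. Since (6) does not reject $H_j$, we have $K\ge a+2$, and Lemma 2(c) gives
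$$\alpha\ge p_{[a+1]}>\lambda_{a+1,K}\,\alpha\ge c_{a+1}\alpha>\alpha/2.$$
Let $l\ne j$ be an index with $p_l=p_{[a+1]}$. If $n\le3$, then $K\le a+2$ trivially. If instead only one coordinate lies in $(\alpha/2,\alpha]$, then $p_{[a+2]}\le\alpha/2<c_{a+2}\alpha$, and Lemma 2(c) again gives $K\le a+2$. Thus $K=a+2$ and $p_j>\alpha/(a+2)$.

The set $A=L\cup\{j,l\}$ has size $a+2$ and exactly two $p$-values at or below $\alpha$. The smaller exceeds $\alpha/(a+2)$ and the larger exceeds $c_{a+1}\alpha$. Hence $p_A\in Z_A$, again a contradiction. ∎
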